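# Modularity of Kummer-type manifolds and of their birational self-maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutta, Mattei, Muller and Nuer proved that a projective Kummer-type manifold with a finite-order symplectic birational self-map, nontrivial on $H^2$, is twisted modular, apart from two series of exceptions. We remove the symplectic hypothesis, show that the Brauer class can be taken to be 2-torsion, and determine all exceptions and the dimensions in which they occur. We then realize the exceptions geometrically. In fact every projective Kummer-type manifold, together with any of its birational self-maps, is realized inside a moduli space of stable objects on a K3 surface.

## 1. Introduction

Let $X$ be a projective hyperkähler manifold of $\mathrm{Kum}_n$-type, $n\ge2$, with Picard rank $\rho$. Put $m=n+1$. Wieneck's embedding identifies $H^2(X,\mathbb Z)$ with $v^\perp\subset L=U^{\oplus4}$, where $v$ is primitive and $v^2=2m$.

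Let $\Gamma(X)$ be the image of $\mathrm{Bir}(X)$ in $O(H^2(X,\mathbb Z))$; the kernel of this action is finite. Elements of $\Gamma(X)$ extend uniquely to $SO(L)$. For $G\subset\Gamma(X)$, let $L^G$ be the invariant lattice and $L_G$ its orthogonal complement.

One calls $X$ *twisted modular* if it is birational to the Albanese fibre $K_{A,\alpha}(v,H)$ of a moduli space of $\alpha$-twisted sheaves on an abelian surface $A$.

### Known results

* Suppose $\Gamma(X)$ contains a nontrivial symplectic element of finite order. Then $X$ is twisted modular, except for two series with $\rho=3$ [DMMN, Theorem 3.11]. The authors ask for a geometric realization of the exceptional symmetries. For $n=2$, automorphisms of prime order were studied earlier in [MTW].
* If $X$ is twisted modular, its birational self-maps lift to derived (anti-)autoequivalences of the twisted abelian surface [CLZ]. This does not apply to the exceptions.
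* Bayer, Perry, Pertusi and Zhao have announced that the members of an *open subset* of each moduli space of polarized Kummer-type manifolds are Albanese fibres of moduli spaces on noncommutative abelian surfaces. These are $\mathbb Z/2$-equivariant derived categories of K3 surfaces. I know this work through its announcements; see [S1, S2]. The announced statement does not determine whether a given special manifold, such as one of the exceptions, is covered.

### New results

Put $q_2=x^2+y^2$, $q_3=x^2+xy+y^2$ and $q_7=x^2+xy+2y^2$. Let $P_p$ be the even binary lattice with quadratic form $2q_p$. Thus $P_2=A_1^{\oplus2}$ and $P_3=A_2$.

**Theorem A.** *Let $G\subset\Gamma(X)$ be any nontrivial finite subgroup.*

1. *$X$ is birational to some $K_{A,\alpha}(v,H)$ with $2\alpha=0$, unless $G$ is cyclic, fixes $v$, and appears in the table below.*
2. *Each row, with each listed $\rho$, occurs on some $X$ that is not twisted modular if and only if $m=n+1$ satisfies the condition in the last column.*
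3. *In (1), one cannot replace $2\alpha=0$ by $\alpha=0$, even for symplectic $G$.*

| Type | Order | Action on $H^{2,0}$ | Lattice | $\rho$ | $m$ is |
|---|---|---|---|---|---|
| S2 | 2 | trivial | $L_G\cong P_2(-1)$ | 3 | not represented by $q_2$ |
| S3 | 3 | trivial | $L_G\cong P_3(-1)$ | 3 | not represented by $q_3$ |
| N2 | 2 | faithful | $L^G\cong P_2$ | 1, 2, 3 | primitively represented by $q_2$ |
| N3 | 3 | faithful | $L^G\cong P_3$ | 1, 3 | primitively represented by $q_3$ |
| N7 | 7 | faithful | $L^G\cong P_7$ | 1 | primitively represented by $q_7$ |
| N9 | 9 | faithful | $L^G\cong P_3$ | 1 | primitively represented by $q_3$ |

Taking $G$ symplectic and forgetting the bound on $\alpha$ recovers the theorem of [DMMN]. The second theorem has no exceptions and no hypothesis on the self-map.

**Theorem B.** *For every projective $X$ of $\mathrm{Kum}_n$-type there are a projective K3 surface $S$, an autoequivalence $\Phi$ of $D^b(S)$ with $\Phi^2\cong\mathrm{id}$, a $\Phi$-invariant stability condition $\sigma$, and a $\Phi$-invariant primitive Mukai vector $w$ with $w^2=4n+4$, with the following properties. Let $M^{\rm st}$ be the moduli space of $\sigma$-stable objects of class $w$, and put*
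$$Z=\{F\in M^{\rm st}:\Phi F\cong F\}.$$

1. *$Z$ is smooth and irreducible of dimension $2n+4$. There are an abelian fourfold $J$ and a morphism $\pi\colon Z\to J/\pm1$ whose fibre over every smooth point of $J/\pm1$ is isomorphic to $X$. Restriction from $H^2(M^{\rm st},\mathbb Q)$ to such a fibre is surjective.*
2. *Every $f\in\mathrm{Bir}(X)$ is induced by a birational self-map $\psi$ of $M^{\rm st}$ commuting with $\Phi$. Precisely, $\psi$ restricts to a birational self-map of $Z$ that permutes the general fibres of $\pi$. There are isomorphisms $i_1,i_2$ of $X$ onto two fibres such that $i_1^*=i_2^*$ on $H^2(M^{\rm st},\mathbb Q)$ and $\psi\circ i_1=i_2\circ f$.*

This gives a moduli-theoretic answer to the question of [DMMN].

The idea of using a K3 surface with a categorical involution is due to Bayer, Perry, Pertusi and Zhao. Fixed loci and equivariant objects are related in [BO]. A similar fixed locus in dimension six is deformed by van Geemen and Rapagnetta [vGR], following Floccari and Fu. What is new in Theorem B is that it holds for every $X$ and every $f$.

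## 2. Preliminaries

Give $L$ the Hodge structure extending that of $H^2(X)$, with $v$ of type $(1,1)$. Let $N$ be its lattice of Hodge classes and put $T=N^\perp$. Their signatures are $(2,\rho-1)$ and $(2,5-\rho)$. Write $D(K)=K^\vee/K$ for the discriminant group of a lattice $K$, and $\mathrm{Mov}^\circ$ for the interior of the movable cone.

We use the following results of Markman, Mongardi, Wieneck, Yoshioka and [DMMN]. They are collected in [DMMN, §§1–2].

* **(K1)** $\Gamma(X)$ consists of the Hodge isometries $g\in SO(L)$ with $gv=\pm v$ that preserve $\mathrm{Mov}^\circ(X)$.
* **(K2)** $\mathrm{Mov}^\circ(X)$ is one of the chambers cut out of the positive cone by the hyperplanes $a^\perp$, where $a\in N$, $a^2=0$ and $(a,v)\in\{1,2\}$. Hodge monodromy operators permute these chambers transitively.
* **(K3)** $X$ is twisted modular if and only if $N$ is isotropic.
* **(K4)** Every period in $v^\perp\otimes\mathbb C$ comes from a Kummer-type manifold with a Wieneck embedding.

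We also use two results of Nikulin [Ni, 1.13.3 and 1.13.5]. Let $K$ be even and indefinite, with $D(K)$ generated by $l$ elements. If $\operatorname{rk}K\ge\max(3,l+2)$, then $K$ is determined by its signature and discriminant form. If $\operatorname{rk}K\ge l+3$, then $K$ contains $U$.

**Lemma 2.1.** *If $e,y\in N$ satisfy $e^2=0$ and $(e,y)=k\ne0$, then $X$ is birational to some $K_{A,\alpha}(v,H)$ with $k\alpha=0$.*

*Proof.* We may assume that $e$ is primitive. Write $L$ in Mukai coordinates $\mathbb Z\oplus U^{\oplus3}\oplus\mathbb Z$, with $e=(0,0,1)$. We have $T\subset e^\perp$ and $T\cap\mathbb Qe=0$. Hence there is $\beta\in U^{\oplus3}\otimes\mathbb Q$ such that every element of $T$ has the form $(0,x,\beta\cdot x)$.

The projection of the period to $U^{\oplus3}$ is the period of an abelian surface $A$, and $L\cong\widetilde H(A,\beta,\mathbb Z)$. By the proof of [DMMN, Proposition 2.16], $X$ is birational to $K_{A,\alpha}(\pm v,H)$, where $\alpha$ is the class of $\beta$. Here one may first have to replace $A$ by its dual, using Shioda's Hodge isometry on $H^2$.

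Write $y=(-k,c,s)$. Since $y\perp T$, we have $c+k\beta\in\mathrm{NS}(A)_{\mathbb Q}$. Hence $k\alpha=0$. ∎

**Corollary 2.2.** *If $\rho\ge4$, then $X$ is birational to some $K_{A,0}(v,H)$.*

*Proof.* The lattices $N$ and $U^{\oplus(\rho-3)}\oplus T(-1)$ have the same signature and discriminant form. They are isometric because $\operatorname{rk}N\ge\operatorname{rk}T+2$. Apply Lemma 2.1 with $k=1$. ∎

## 3. Proof of Theorem A

### 3.1. Classification

By Lemma 2.1 and Corollary 2.2, we may assume that $\rho\le3$ and that

$$\text{there are no } e,y\in N \text{ with } e^2=0,\ (e,y)=\pm2. \tag{$*$}$$

Then $N$ contains no isotropic 2-elementary lattice $K$. Indeed, a primitive isotropic vector of $K$ pairs to $1$ with a vector of $K^\vee\subset\frac12K$.

An even definite binary lattice has determinant $\equiv0,3\pmod4$, so it is not unimodular. If it is $p$-elementary with $p=2,3,7$, its determinant is $4,3,7$ respectively, and it is $P_p(\pm1)$.

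Averaging an ample class gives a $G$-invariant $h\in\mathrm{NS}(X)$ with $h^2>0$. The lattice $W=N\cap\langle v,h\rangle^\perp$ is negative definite of rank $\rho-1$. The Hodge structure $T_{\mathbb Q}$ is irreducible. So if $g\in G$ has order $k$ on $H^{2,0}$, its characteristic polynomial on $T$ is a power of the cyclotomic polynomial $\Phi_k$. In particular, $\det(g|_T)=1$ when $\rho=1$ or $3$.

**Step 1: every involution $g\in G$ fixes $v$ and has type S2 or N2.**

Both eigenlattices of $g$ are nonzero, 2-elementary and of even rank. One contains $T$. The other, $E$, lies in $N$.

Suppose $\operatorname{rk}E=4$. Then $E=N$ has signature $(2,2)$ and determinant $2^a$, so it is isotropic at every place other than $2$. If it were anisotropic at $2$, its determinant would be a 2-adic square, hence a rational square. Then $E_{\mathbb Q}$ would be similar to the norm form of a quaternion algebra ramified at exactly one place, which is impossible. So $E$ is isotropic, contradicting $(*)$.

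Thus $\operatorname{rk}E=2$. If $E$ were indefinite, its determinant would be $-1$ or $-4$, and it would again be isotropic. Hence $E\cong P_2(\pm1)$.

If $E=L^g$, it contains $h$ and is positive definite. Its complement in $N$ is then negative definite, so the eigenvector $v$ lies in $E$. This is type N2.

If $E=L_g$, it is orthogonal to $h$ and so is negative definite. Then $gv=v$, $E=W$ and $\rho=3$. This is type S2.

**Step 2: there is no $g\in G$ fixing $v$ such that $g^2$ has type N2.**

Such a $g$ fixes $L^{g^2}\cong P_2$ pointwise, since this lattice is rationally spanned by $v,h$. So $g$ acts trivially on $D(L_g)$, and $g^2=-1$ on $L_g$. For $x\in L_g^\vee$ we get $(x,gx)=0$, and therefore $x^2=(x,x-gx)\in\mathbb Z$. But the discriminant form of $L_g$ is that of $P_2(-1)$, which takes the value $-1/2$.

**Step 3: $\rho=1$.**

The determinant condition shows that $G$ fixes $v$, and hence $N$. So $G$ acts faithfully on $T$ and is cyclic of order $k$, with $\varphi(k)\mid6$.

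It acts trivially on $D(T)\cong D(N)\ne0$, so this group is killed by $\Phi_k(1)$. Thus $k$ is a power of a prime $p$, and $N$ is $p$-elementary. Step 2 excludes $k=4$. The remaining values $k=2,3,7,9$ give N2, N3, N7 and N9.

**Step 4: $\rho=2$.**

Here $T$ has odd rank and $W$ has rank one. Every element of $G$ acts by a sign on each of $v$, $W$ and $T$. By Step 1, a nontrivial element is $+1$ on $\langle v,h\rangle$ and $-1$ on its complement. So $G$ has order 2 and type N2.

**Step 5: $\rho=3$.**

We first show that $G$ acts faithfully on $N$. Otherwise some $g$ of prime order $p$ has $L^g=N$. Then $(p-1)\mid4$, and $p\neq2$ by Step 1. The group $D(N)\cong D(T)$ is a quotient of
$$T^\vee/(1-g)T^\vee\cong\mathbb F_p^{\,4/(p-1)}.$$
If $D(N)$ is cyclic, then $N\supset U$. Otherwise $D(N)=\mathbb F_3^2$. The two discriminant forms on this group have signatures $0$ and $4$ modulo $8$, so $N\cong U\oplus U(3)$. Both cases contradict $(*)$.

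If $gv=-v$, then $g|_W$ is a reflection. So $g^2$ is trivial on $N$ and $g$ is an involution, contradicting Step 1. Hence $G$ fixes $v$ and embeds in $SO(W)$. It is cyclic of order $2$, $3$, $4$ or $6$. Let $g$ be a generator. Order 2 was treated in Step 1.

*Order 3.* Both $L^g$ and $L_g$ are 3-elementary. If $g$ is symplectic, then $L_g=W\cong P_3(-1)$. Otherwise $L^g$ is positive definite of rank two, so $L^g\cong P_3$. These are S3 and N3.

*Order 4.* By Steps 1 and 2, $g^2$ has type S2. So $W$ has an orthogonal basis $s_1,s_2$ of vectors of square $-2$. The rotation $g|_W$ is nontrivial on $D(W)$, so $g$ is nontrivial on $W^\perp$. Hence $g|_T=-1$, and $P=L^g$ is positive definite of rank two.

Orthogonal projection maps $L$ onto $P^\vee$ and equals $\frac14\sum g^i$. Therefore $4P^\vee\subset P$ and $\det P\le16$. Hermite's bound gives $x\in P$ with $x^2\in\{2,4\}$. One of $x+s_1$ and $x+s_1+s_2$ is isotropic, and both pair to $-2$ with $s_1$. This contradicts $(*)$.

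*Order 6.* The lattice $P_2(-1)$ has no isometry of order 3, so $g^3$ has type N2. The saturation of $\langle v,h\rangle$ is then $P_2$, which forces $g^2$ to have type S3. Thus $N\supset P_2\oplus P_3(-1)\supset\langle2\rangle\oplus\langle-2\rangle$, contradicting $(*)$.

This proves (1).

### 3.2. Existence

The conditions on $m$ are necessary. In types S2 and S3, if $q_p$ represents $m$, then $\mathbb Zv\oplus L_G\subset N$ is isotropic. In the other types, $v$ is a primitive vector of $L^G$.

For sufficiency, we construct $g\in SO(L)$, a primitive invariant $v$ with $v^2=2m$, and a period in $v^\perp$ that is an eigenvector of $g$. We arrange that $N$ is anisotropic and has two positive directions. By (K2)–(K4), the corresponding $X$ is projective and not twisted modular, and $\mathrm{Mov}^\circ(X)$ is the whole positive cone. In each case $g$ fixes a positive class of $\mathrm{NS}(X)$, so $g\in\Gamma(X)$ by (K1).

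For $p=2,3$, let $\gamma$ be a rotation of $P=P_p$ of order $p$. It acts trivially on $D(P)$. Gluing $P$ to $P(-1)$ gives $U^{\oplus2}$, with an isometry $g_0$ extending $1\oplus\gamma$.

*Types S2 and S3.* Let $g=g_0\oplus\mathrm{id}_{U\oplus U}$. Put $d=1$ if $p=2$, and $d=3$ if $p=3$. Choose primitive vectors $v$ and $h$, one in each of the last two copies of $U$, with $v^2=2m$ and $h^2=2dm$. A very general period orthogonal to $v$, $h$ and $L_g$ gives
$$N_{\mathbb Q}\cong (P(m)\oplus P(-1))_{\mathbb Q}.$$
This is isotropic exactly when $m$ is a norm from $\mathbb Q(\sqrt{-d})$, that is, when $q_p$ represents $m$.

*Types N2 and N3.* Write a second copy of $U^{\oplus2}$ as $P\times P^\vee$, with quadratic form $(x,y)\mapsto2\,x\cdot y$. Let $g=g_0\oplus(\gamma,\gamma)$. Then $L^g\cong P$, and we choose $v\in L^g$.

The $g$-stable sublattice $W_0=\{(x,-3x):x\in P\}$ is isometric to $P(-6)$. As $6$ is a norm from neither field, $L^g\oplus W_0$ is anisotropic. Let $W$ be $0$ or $W_0$, or, if $p=2$, a rank-one sublattice of $W_0$. Take a very general period in an eigenspace of $g$ on $(L^g\oplus W)^\perp\otimes\mathbb C$. Then $N_{\mathbb Q}=(L^g\oplus W)_{\mathbb Q}$. This gives all the listed Picard ranks.

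*Types N7 and N9.* The root lattices $A_6$ and $E_6$ have isometries $\gamma$ with characteristic polynomials $\Phi_7$ and $\Phi_9$. We use the standard twist by a unit. Put $u=\gamma+\gamma^{-1}$ in the first case and $u=-(\gamma+\gamma^{-1})$ in the second. This is a unit with exactly one positive conjugate.

The form $(ux,y)$ defines an even lattice $R$ of signature $(2,4)$ and determinant $p=7$ or $3$. By Milgram's formula, its discriminant form is opposite to that of $P_p$. The isometry $\gamma$ acts on $D(R)$ by a sign and has odd order, so it acts trivially.

Gluing $P_p$ to $R$ gives $L$, with an isometry $g$ extending $1\oplus\gamma$. Choose $v\in P_p$, and take as period an eigenvector in the complexified positive $\gamma$-stable plane of $R$. Since $\gamma$ acts irreducibly on $R_{\mathbb Q}$, we get $N=P_p$. This proves (2).

*Proof of (3).* Let $g$ exchange two copies of $U$ and fix the other two. Then $L_g\cong U(2)$, with isotropic basis $e,e'$. Take $v=2e+3e'$, and take $h$ of square 2 in a fixed copy of $U$. A very general period orthogonal to $L_g$ and $h$ gives $N=U(2)\oplus\langle2\rangle$.

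Since $(v,e)=6$ and $(v,e')=4$, the invariant class $h$ lies on no hyperplane of (K2). So a conjugate of $g$ is a symplectic involution in $\Gamma(X)$. It sends $v$ to $-v$, so it is not in the table. All pairings in $N$ are even, whereas $N\supset U$ whenever $\alpha=0$. ∎

## 4. Results used for Theorem B

All stability conditions lie in Bridgeland's distinguished component. Central charges are identified with vectors through the Mukai pairing.

**(T1)** [Br; Hu, §1]. On a projective K3 surface, let $\Omega$ be a complexified algebraic class spanning a positively oriented positive plane. If $\Omega$ is orthogonal to no algebraic $(-2)$-class, it is the central charge of a stability condition $\sigma$. Every Hodge isometry fixing $\Omega$ is induced by a unique autoequivalence fixing $\sigma$.

**(T2)** [BM1; BM2, §12]. On a K3 surface, let $w$ be primitive, and let $\sigma$ have central charge $w-\sqrt{-1}\,\ell$ with $\ell\perp w$ rational. The moduli space $M$ of class $w$ for a nearby generic stability condition is projective of $K3^{[k]}$-type, and $H^2(M,\mathbb Z)=w^\perp$.

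The class $\ell$ is nef and big on $M$. It contracts exactly the curves of objects that are S-equivalent for $\sigma$. Its contraction is thus the Stein factorization of the map to the good moduli space of $\sigma$-semistable objects [AHH].

The cone $\mathrm{Mov}^\circ(M)$ is a chamber for the hyperplanes $x^\perp$, where $x$ is algebraic and
$$x^2=-2,\ (x,w)=0,\qquad\text{or}\qquad x^2=0,\ (x,w)\in\{1,2\}.\tag{4.1}$$
The nef cones of the birational models give a locally finite rational polyhedral decomposition of $\mathrm{Mov}^\circ(M)$.

**(T3)** [Ma, §§5, 6, 9]. The second cohomology of a $K3^{[k]}$-type manifold embeds in a Mukai lattice, canonically up to isometry and compatibly with deformation. For moduli spaces this is the inclusion of $w^\perp$. Suppose a Hodge isometry between the second cohomologies of two such projective manifolds extends to the Mukai lattices and sends a point of $\mathrm{Mov}^\circ$ into $\mathrm{Mov}^\circ$. Then it is induced by a unique birational map. A nef and big class lies in $\mathrm{Mov}^\circ$ exactly when its contraction is small.

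**(T4)** [Yo, §3]; see also [DMMN, §4.1]. Let $A$ be an abelian surface and $v$ a primitive Mukai vector with $v^2\geq6$. For generic $\tau$, the moduli space $M_\tau(v)$ is smooth, projective and symplectic of dimension $v^2+2$. Its Albanese map to $A\times\hat A$ is given by determinants. The fibre $K_\tau(v)$ is of Kummer type, with Wieneck embedding $v^\perp\subset\widetilde H(A,\mathbb Z)$. Every hyperkähler birational model of $K_\tau(v)$ is again of this form.

For $h\in\mathrm{Mov}^\circ(K_\tau(v))$ there is a stability condition $\tau(h)$, depending continuously on $h$, with central charge $v-\sqrt{-1}\,h$. If $h$ is ample, it has the same moduli space as $\tau$. In general, each wall through $\tau(h)$ destabilizes only a locus of codimension at least two. Hence the $\tau(h)$-stable objects have complement of codimension at least two in each adjacent moduli space.

**(T5)** [BL, §4]. Let $M\to Y$ be a birational contraction of a projective hyperkähler manifold onto a normal projective variety. Then $H^0(T_Y)=0$, and $Y$ has a universal locally trivial deformation. Deforming the contraction identifies its base with the locus in $\mathrm{Def}(M)$ where the classes of the contracted curves remain Hodge.

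## 5. Proof of Theorem B

We approximate $X$ by manifolds of Picard rank 5, for which the construction comes from a Kummer K3 surface. We then transport it back to $X$ by a locally trivial deformation.

### 5.1. The Mukai lattice of a Kummer surface

Let $A$ be an abelian surface. The category $D^b(\mathrm{Km}A)$ is equivalent to the $\pm1$-equivariant derived category of $A$, and the same holds for topological K-theory [BKR]. Let $\Phi$ be tensoring by the sign character. Let $\mathrm{Ind}$ be induction and $\mathrm{Res}$ the forgetful functor.

Put $L=\widetilde H(A,\mathbb Z)$ and $\Lambda=\widetilde H(\mathrm{Km}A,\mathbb Z)$. The three functors induce $\phi\in O(\Lambda)$, $j\colon L\to\Lambda$ and $r\colon\Lambda\to L$. They satisfy
$$(ja,x)=(a,rx),\qquad rj=2,\qquad jr=1+\phi .$$
In particular, $j$ multiplies the form by 2. Put $C=j(L)^\perp=\ker r$.

**Lemma 5.1.**

1. *$j(L)$ is primitive, and $C(-1)$ is the Barnes–Wall lattice. Its minimum is 4, and the minimum of its dual is 2.*
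2. *If $x\in\Lambda$ and $x^2\ge-2$, then $(rx)^2\ge0$.*
3. *For every $g\in SO(L)$ there is $\tilde g\in O(\Lambda)$ with $\tilde gj=jg$.*

*Proof.* (1) Write $A=\mathbb R^4/\mathbb Z^4$. The pullbacks of degree-one line bundles from the six coordinate 2-tori are equivariant, and they generate the ring $K^0(A)$. So $r$ is surjective and its adjoint $j$ is primitive. Therefore $\det C=2^8$, and $C^\vee$ is the orthogonal projection of $\Lambda$ to $C_{\mathbb Q}$.

For $z\in A[2]$, put $c_z=[\mathcal O_z]-[\Phi\mathcal O_z]$. These classes form an orthogonal basis of $C_{\mathbb Q}$, with $c_z^2=-8$. Write elements of $C_{\mathbb Q}$ as $\frac18\sum t_zc_z$, of square $-\frac18\sum t_z^2$.

For the projection of an equivariant bundle, $t_z$ is the trace of $-1$ on the fibre at $z$. The six line bundles above, the flat 2-torsion bundles and the sign character give, under tensor product, all functions $t=(-1)^q$, where $q$ is a polynomial of degree at most two on $\mathbb F_2^4$. The sheaf $\mathcal O_z$ gives $t=4\delta_z$. So $C^\vee$ contains the lattice
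$$\mathbb Z\mathbf 1+2\,\mathrm{RM}(2,4)+4\mathbb Z^{16},$$
where $\mathrm{RM}(2,4)$ is the Reed–Muller code of dimension 11 and minimum weight 4.

This lattice has index $2^{20}$ in $\mathbb Z^{16}$, hence determinant $2^{40}/8^{16}=2^{-8}$. It is therefore all of $C^\vee$. Its minimum, up to sign, is $16/8=2$. Dualizing gives
$$C=\Big\{\tfrac14\sum y_zc_z:\ y\in\mathbb Z^{16},\ y\bmod2\in\mathrm{RM}(1,4),\ \sum y_z\equiv0\bmod 4\Big\}.$$
This is the usual construction of the Barnes–Wall lattice [CS, Ch. 4, §10].

(2) Write $x=\frac12j(rx)+b$ with $b\in C^\vee$, so that $x^2=\frac12(rx)^2+b^2$. If $b\ne0$, then $b^2\le-2$ and the claim follows. If $b=0$, then $x\in j(L)$, so $4\mid x^2$ and $x^2\geq0$.

(3) The discriminant form of $j(L)$ is the quadratic space $L/2L$. The group $SO(L)$ acts on it through the kernel $\Omega_8^+(2)$ of the Dickson invariant. The automorphism group $2^{1+8}.\Omega_8^+(2)$ of the Barnes–Wall lattice acts on its discriminant group through the full quotient $\Omega_8^+(2)$ [CS; Gr]. So $g$ glues to an isometry of $C$. ∎

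### 5.2. The choice of the K3 surface

Return to $X$. Let $B$ be a small ball in the period domain of $T$, centred at the period $0$ of $X$. It is a point if $\rho=5$. It carries a family $X_t$ with $H^2(X_t,\mathbb Z)=v^\perp$. Let $N_t\supset N$ be the lattice of Hodge classes in $L$ at $t$, and put $\mathcal C_t=\mathrm{Mov}^\circ(X_t)$.

Rational positive planes are dense, so there is a sequence $t_i\to0$ with $\rho(X_{t_i})=5$. By Corollary 2.2 and (T4), $X_{t_i}\cong K_{\tau_i}(v_i)$ for some abelian surface $A_i$. This identifies $L$ with $\widetilde H(A_i,\mathbb Z)$, and $v$ with $\pm v_i$. After passing to a subsequence and choosing the sign of $v$, we may assume $v=v_i$.

Each $A_i$ gives a primitive embedding $L(2)\to\Lambda$ with Barnes–Wall complement. There are finitely many gluings, hence finitely many such embeddings up to isometry of $\Lambda$. Passing to a further subsequence, we identify them all with one embedding $j$. Put $w=jv$, so that $w^2=4m$.

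Let $S_{t_i}=\mathrm{Km}A_i$. At $t=0$, give $\Lambda$ the Hodge structure with transcendental lattice $j(T)$. Its algebraic part is indefinite of rank at least 18, and its discriminant group has at most 6 generators. So it contains $U$. By surjectivity of the period map, $\Lambda\cong\widetilde H(S_0,\mathbb Z)$ for a projective K3 surface $S_0$. Composing with $-\mathrm{id}_{H^2}$ if necessary, we arrange that $w-\sqrt{-1}\,jh$ is positively oriented for $h\in\mathcal C_0$.

Define
$$\Delta=\{a\in L\setminus\mathbb Qv:\ a^2\ge0,\ 0\le(a,v)\le4m\}.$$
Call $h\in\mathcal C_t$ *generic for $t$* if it is orthogonal to no element of $\Delta\cap N_t$.

The projection of $a\in\Delta$ to $v^\perp_{\mathbb Q}$ is nonzero, has denominator dividing $2m$, and has square at least $-8m$. The orthogonal complement of $v$, $h$ and the period $t$ is negative definite. So, as $(t,h)$ ranges over a compact set, only finitely many $a\in\Delta$ are ever orthogonal to both $t$ and $h$. This has three consequences.

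* Generic rational classes are dense in $\mathcal C_t$.
* A class generic for $0$ is generic for all $t$ near $0$.
* A class $h\in\mathcal C_0$ lies in $\mathcal C_t$ for all $t$ near $0$. To see this, apply (K2) along a segment from $h$ to an ample class.

### 5.3. The fixed loci

Let $t\in\{0,t_1,t_2,\dots\}$ and $h\in\mathcal C_t$. We claim that no algebraic $x$ satisfying (4.1) is orthogonal to $jh$.

Otherwise $a=rx$ lies in $N_t\cap h^\perp$, which has exactly one positive direction. By Lemma 5.1, $a^2\ge0$. If $(a,v)=0$, then $a=0$, and $x$ is a $(-2)$-vector of $C$, which is impossible. If $(a,v)\in\{1,2\}$, then $2m\,a^2\le(a,v)^2\le4$. So $a^2=0$, contradicting (K2). This proves the claim.

There is therefore a stability condition $\sigma(h)$ on $S_t$ with central charge $w-\sqrt{-1}\,jh$. It is fixed by an involutive autoequivalence $\Phi$ inducing $\phi$. For $t=0$ this is (T1). For $t=t_i$ we take the stability condition induced by $\tau(h)$, for which $F$ is semistable exactly when $\mathrm{Res}\,F$ is. It lies in the distinguished component by [MMS].

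For rational $h$, let $M_t(h)\to Y_t(h)$ be the contraction defined by $jh$ in (T2). By the claim and the connectedness of $\mathcal C_t$, we have $j(\mathcal C_t)\subset\mathrm{Mov}^\circ(M_t(h))$. Now (T3) gives the following.

* The contraction is small.
* For fixed $t$, all the $M_t(h)$ are birational, compatibly with their markings. The variety $Y_t(h)$ is the Proj of the section ring of $jh$ on any of them.
* The isometry $\phi$ is induced by a symplectic birational involution $\iota$. It is regular on every $Y_t(h)$, since it fixes $jh$.

Let $Z_t(h)$ be the fixed locus of $\iota$ in $Y_t(h)_{\rm reg}$. It is smooth and symplectic. Let $\bar Z_t(h)$ be the normalization of its closure in $Y_t(h)$.

Write $h'\rightsquigarrow h$ if $jh$ lies in the closure of the cell containing $jh'$ in the decomposition of (T2). This holds for all $h'$ close to $h$. There is then a small equivariant birational morphism $Y_t(h')\to Y_t(h)$. A small birational morphism is an isomorphism over the smooth locus of its target. Hence
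$$h'\rightsquigarrow h\quad\Longrightarrow\quad Z_t(h)\text{ is an open subset of }Z_t(h').\tag{5.1}$$

**Lemma 5.2.** *If $h$ is generic for $t$, then $Y_t(h)_{\rm reg}$ is the moduli space of $\sigma(h)$-stable objects of class $w$, and $\iota$ acts on it by $\Phi$.*

*Proof.* Let $x$ be the class of a stable factor of a semistable object of class $w$. Then $x^2\ge-2$, $(x,jh)=0$ and $0<(x,w)\le4m$. By Lemma 5.1(2) and genericity, $rx$ is a positive integer multiple of $v$.

Since $rw=2v$, a strictly semistable object has exactly two stable factors. Their classes are $w/2\pm b$ with $b\in C^\vee$. We have $b\ne0$ because $w$ is primitive. The $\mathrm{Ext}^1$ between the factors has dimension $m-b^2\ge m+2$.

A strictly $\sigma(h)$-semistable point of $M_t(h)$ therefore lies in a positive-dimensional projective space of nonsplit extensions, which is contracted. Stable objects lie on no contracted curve. So the exceptional locus is exactly the strictly semistable locus. As the contraction is small, its image is the singular locus of $Y_t(h)$.

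Finally, $\Phi$ acts on the stable locus, whose complement in $M_t(h)$ has codimension at least two. It induces $\phi$ on $H^2$, so it agrees with $\iota$ by the uniqueness in (T3). ∎

### 5.4. The fixed loci at the points $t_i$

**Lemma 5.3.** *Let $t=t_i$ and $A=A_i$, and let $h\in\mathcal C_t$ be rational.*

1. *Suppose $h$ is generic, and put $M_A(h)=M_{\tau(h)}(v)$. Then $\bar Z_t(h)=M_A(h)/\pm1$, and $Z_t(h)$ is the image of the locus where $\pm1$ acts freely. Pullback from $H^2(M_t(h),\mathbb Z)=w^\perp$ to an Albanese fibre contained in that locus is $r\colon w^\perp\to v^\perp$.*
2. *For every such $h$, generic or not, $\bar Z_t(h)$ is nonempty, irreducible and terminal, and $\bar Z_t(h)\setminus Z_t(h)$ has codimension at least two.*

*Proof.* (1) The class of a proper stable factor of a $\tau(h)$-semistable object of class $v$ would lie in $\Delta\cap N_t\cap h^\perp$. So $\tau(h)$ is generic for $v$.

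If $E\in M_A(h)$, then $\mathrm{Ind}\,E$ is semistable of class $w$ and is $\Phi$-invariant. Its underlying object is $E\oplus(-1)^*E$, so it is stable exactly when $E\not\cong(-1)^*E$.

Conversely, let $F\cong\Phi F$ be stable of class $w$. The socle of $\mathrm{Res}\,F$ is an equivariant subobject, so $\mathrm{Res}\,F$ is polystable. Its endomorphism space is $\mathrm{Hom}(F,F\oplus\Phi F)$, of dimension two. It therefore has two nonisomorphic stable summands. They are exchanged by $-1$, since $F$ is stable. So $F=\mathrm{Ind}\,E$ for some $E\in M_A(h)$.

The involution $(-1)^*$ acts as $-1$ on $H^1(M_A(h))$, by the description of the Albanese map. Its fixed locus lies in finitely many Albanese fibres, so it has codimension at least four. In particular, $M_A(h)/\pm1$ is terminal.

Induction gives a finite injective morphism from $M_A(h)/\pm1$ to the good moduli space for $\sigma(h)$. By Lemma 5.2, its image is the closure of $Z_t(h)$. Since $Y_t(h)$ is finite over the good moduli space, $\bar Z_t(h)=M_A(h)/\pm1$. The formula for pullback is the adjunction between $\mathrm{Ind}$ and $\mathrm{Res}$, applied to a quasi-universal family.

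(2) Choose a generic rational $h'$ close to $h$. We may take $M_t(h)=M_t(h')$. Let $V\subset M_A(h')$ consist of the $\tau(h)$-stable objects not fixed by $-1$. By (T4), its complement has codimension at least two.

For $E\in V$, the object $\mathrm{Ind}\,E$ is $\sigma(h)$-stable, so it defines a point of $Z_t(h)$. By (5.1) and (1), $Z_t(h)$ is nonempty and irreducible. The birational morphism $M_A(h')/\pm1\to\bar Z_t(h)$ maps $V/\pm1$ isomorphically onto an open subset of $Z_t(h)$. So this morphism is small, and the codimension assertion follows.

As $Z_t(h)$ is symplectic, $\bar Z_t(h)$ has trivial canonical class. It is terminal because it is the target of a small crepant morphism from a terminal variety. ∎

### 5.5. Deformation to $t=0$

**Lemma 5.4.** *Fix a rational $h\in\mathcal C_0$. Let $\mathcal M\to B$ be the deformation of $M_0(h)$ with periods $j(t)$. After shrinking $B$, there is a proper locally trivial family of pairs $(\bar{\mathcal Z},\mathcal Z)\to B$, with $\mathcal Z\subset\mathcal M$, whose fibre is $(\bar Z_t(h),Z_t(h))$ for $t=0$ and for all $t=t_i\in B$.*

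*Proof.* All algebraic classes of $M_0(h)$ remain Hodge over $B$. By (T5), the contraction extends to $\mathcal M\to\mathcal Y$, where $\mathcal Y\to B$ is a restriction of the universal locally trivial deformation of $Y_0(h)$.

By universality, $\iota$ acts on that deformation. It fixes $B$ pointwise by local Torelli, because $\phi$ is trivial on $j(T)$. Thus $\iota$ extends to an involution of $\mathcal Y$ over $B$.

By local triviality, the coordinate vector fields of $B$ lift locally to $\mathcal Y$. Near a fixed point, average the lifts under $\iota$ and integrate them successively. This gives an $\iota$-equivariant local product decomposition.

Let $\mathcal Z=(\mathcal Y_{\rm reg})^\iota$, and let $\bar{\mathcal Z}$ be the normalization of its closure. These constructions respect the local products, so the pair is locally trivial. The contraction $\mathcal M\to\mathcal Y$ is fibrewise small by semicontinuity. Hence $\mathcal Y_{\rm reg}\subset\mathcal M$.

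It remains to identify the fibre at $t=t_i$. The ample class $jh$ on $Y_0(h)$ remains Hodge and ample over $B$. So $\mathcal M_t\to\mathcal Y_t$ is its contraction, and $jh\in\mathrm{Mov}^\circ(\mathcal M_t)$. By (T3), $\mathcal M_t$ and $M_t(h)$ are birational, compatibly with their markings. Hence $\mathcal Y_t=Y_t(h)$.

Removing a subset of codimension at least two from a complex manifold does not change $H^2$. So restriction identifies $H^2(\mathcal Y_{\rm reg},\mathbb Z)$ equivariantly with $H^2((\mathcal Y_t)_{\rm reg},\mathbb Z)=w^\perp$, for every $t$. The extended involution therefore induces $\phi$ on each fibre. By (T3), at $t_i$ it is the involution of §5.3. ∎

A proper locally trivial family of pairs over a ball is topologically trivial, by Thom's isotopy lemma. Its fibres also have the same analytic singularities. Thus **Lemma 5.3(2) holds for $t=0$ as well.**

### 5.6. Proof of Theorem B(1)

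Choose an ample class $h$ on $X$ that is generic for $0$. Put $S=S_0$ and $\sigma=\sigma(h)$. By Lemma 5.2, $Z=Z_0(h)$.

Shrink $B$ so that Lemma 5.4 holds and $h$ is ample and generic for every $t\in B$. Fix one point $t_i\in B$. By (T4), the Albanese fibre of $M_{A_i}(h)$ is the marked manifold $X_{t_i}$.

By topological triviality, the étale double cover of $Z_{t_i}(h)$ from Lemma 5.3 extends to $\mathcal Z$. By Grauert–Remmert, it extends further to a finite cover $\widetilde{\mathcal Z}\to\bar{\mathcal Z}$ with normal total space. The family $\widetilde{\mathcal Z}\to B$ is again locally trivial, compatibly with the covering involution. Its fibre at $t_i$ is the smooth variety $M_{A_i}(h)$. Hence it is a smooth family of projective manifolds with $c_1=0$ and $b_1=8$.

The covering involution acts as $-1$ on $H^1$ of each fibre, and its fixed locus is the preimage of $\bar{\mathcal Z}\setminus\mathcal Z$. Indeed, both statements hold at $t_i$ and are constant in the family.

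The Albanese map of a projective manifold with $c_1=0$ is a fibre bundle with connected fibres. Put $J=\mathrm{Alb}(\widetilde{\mathcal Z}_0)$, and choose its origin so that the involution acts as $-1$. We obtain $\pi\colon Z\to J/\pm1$. An Albanese fibre over a point outside $J[2]$ avoids the fixed locus. It therefore maps isomorphically onto a fibre of $\pi$.

We now identify these fibres. Consider all Albanese fibres $K$ over non-fixed points, for all $t\in B$. They form a smooth proper family over a connected base, and each embeds in $\mathcal M_t$. The maps
$$\mu_K\colon v^\perp\to H^2(K,\mathbb Q),\qquad a\mapsto\tfrac12(ja)|_K$$
are flat in this family. Over $t_i$ they give the marking of $X_{t_i}$, by Lemma 5.3 and $rj=2$. Hence every $\mu_K$ is a marking deformation equivalent to that of $X$, and restriction from $w^\perp$ to $K$ is $\mu_K\circ r$.

Over $t=0$, the map $\mu_K\colon H^2(X,\mathbb Z)\to H^2(K,\mathbb Z)$ is thus a parallel transport operator. It is a morphism of Hodge structures by construction. It sends $h$ to an ample class, because $K\subset Y_0(h)$ and $jh$ is ample on $Y_0(h)$. By the Torelli theorem [Ma, Theorem 1.3], it is induced by an isomorphism $i_K\colon X\to K$. With this identification, $i_K^*=r$ on $H^2(M^{\rm st},\mathbb Z)=w^\perp$. This map is rationally surjective. ∎

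### 5.7. Proof of Theorem B(2)

Drop the subscript $0$. Let $g\in SO(L)$ extend $(f^*)^{-1}$, and choose $\tilde g$ as in Lemma 5.1(3). It is a Hodge isometry that commutes with $\phi$, sends $w$ to $\pm w$, and preserves $j(\mathcal C)$.

By (T3), there is a birational self-map $\psi$ of $M(h)$ with $\psi^*=\tilde g^{-1}$, and it commutes with $\iota$. It induces an isomorphism $Y(h)\to Y(gh)$, and hence an isomorphism $Z(h)\to Z(gh)$.

The segment from $jh$ to $j(gh)$ meets finitely many cells of the decomposition in (T2). So $h$ and $gh$ are joined by a finite chain of rational classes in $\mathcal C$, with neighbours related by $\rightsquigarrow$ in one direction or the other.

Consider one link $h'\rightsquigarrow h''$. By §5.5, both $\bar Z(h')$ and $\bar Z(h'')$ are irreducible and terminal, with trivial canonical class. The birational morphism between them is therefore small. Since $\bar Z(h'')\setminus Z(h'')$ has codimension at least two, so does $Z(h')\setminus Z(h'')$. Moreover, $Y(h')\to Y(h'')$ is an isomorphism near $Z(h'')$.

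Composing along the chain, we find an open subset $Z'\subset Z$, with complement of codimension at least two, along which $\psi$ is regular and restricts to an open immersion $Z'\to Z$.

Let $K_1$ be a general fibre of $\pi$. The complement of $K_1\cap Z'$ in $K_1$ has codimension at least two, so $K_1\cap Z'$ is simply connected. The restriction of $\psi$ to it lifts to $\widetilde{\mathcal Z}_0$. The composite with the Albanese map is constant, since $H^1(K_1,\mathcal O)=0$. So $\psi$ maps $K_1$ birationally onto another general fibre $K_2$.

Put $f'=i_{K_2}^{-1}\circ\psi\circ i_{K_1}\in\mathrm{Bir}(X)$. Pullbacks on $H^2$ can be computed on $K_1\cap Z'$, so
$$f'^*\circ r=r\circ\tilde g^{-1}=g^{-1}\circ r .$$
Hence $f'^*=f^*$. The map $u=f'\circ f^{-1}$ acts trivially on $H^2$, so it fixes an ample class and is an automorphism. Take $i_1=i_{K_1}$ and $i_2=i_{K_2}\circ u$. Then $i_1^*=i_2^*$ and $\psi\circ i_1=i_2\circ f$. ∎
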